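\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of Hegarty's theorem]
{A short proof of Hegarty's theorem on $m$-covering families of Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B83 (primary), 11B25, 11K06 (secondary)}
\keywords{Beatty sequence, exact cover, equidistribution}

\begin{abstract}
Hegarty proved that homogeneous Beatty sequences with irrational moduli cover all large integers equally often if and only if the reciprocals of the moduli split into pairs with integer sums. We give a short proof, in which each pair is found by computing a single Fourier coefficient. The same argument gives his description of the irreducible covers with at least one irrational modulus.
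\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\lfloor x\rfloor$ and $\lceil x\rceil$ for the floor and ceiling of a real number $x$, and put $e(x):=e^{2\pi i x}$ and $\N:=\{1,2,\dots\}$. All congruences are modulo $1$, so $x\equiv y$ means $x-y\in\Z$. Our terminology comes from \cite{H}.

\begin{defn}
The \emph{homogeneous Beatty sequence} of \emph{modulus} $\alpha>0$ is the multiset
\[
S(\alpha):=\{\lfloor n\alpha\rfloor : n\in\N\}.
\]
\end{defn}

\begin{defn}
Let $m\in\N$. A finite family of multisets of integers is an \emph{eventual exact $m$-cover}, or \emph{$m$-EEC}, if each sufficiently large integer has total multiplicity $m$ in it. An $m$-EEC is \emph{irreducible} if it cannot be partitioned into an $m_1$-EEC and an $m_2$-EEC with $m_1,m_2\in\N$.
\end{defn}

Since $S(\alpha)$ has $X/\alpha+O(1)$ terms up to $X$, the moduli of an $m$-EEC $\{S(\alpha_1),\dots,S(\alpha_k)\}$ satisfy
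\begin{equation}\label{density}
\sum_{j=1}^k\frac1{\alpha_j}=m.
\end{equation}

Let us recall what else is known. For $m=1$, the theorem of Rayleigh and Beatty says that any two irrational moduli satisfying \eqref{density} give an exact cover. Uspensky \cite{U} showed that three or more moduli never do, and Graham \cite{Gr} found an elementary proof of this. The Rayleigh--Beatty theorem extends to every $m$; see O'Bryant \cite{OB}.

\begin{thm}\label{pair}
If $\alpha_1,\alpha_2$ are positive irrationals and $1/\alpha_1+1/\alpha_2=m\in\N$, then $\{S(\alpha_1),S(\alpha_2)\}$ is an $m$-EEC.
\end{thm}

Hegarty showed that all homogeneous $m$-EECs with irrational moduli are unions of such pairs. Our purpose is to give a simple proof of this theorem and of its companion.

\begin{thm}[{\cite[Theorem 1.8]{H}}]\label{main}
Suppose that the positive irrationals $\alpha_1,\dots,\alpha_k$ satisfy \eqref{density}, where $m\in\N$. The family $\{S(\alpha_1),\dots,S(\alpha_k)\}$ is an $m$-EEC if and only if $\{1,\dots,k\}$ can be partitioned into pairs $\{j,j'\}$ with
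\[
\frac1{\alpha_j}+\frac1{\alpha_{j'}}\in\Z.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.9]{H}}]\label{irred}
Suppose that at least one of the positive reals $\alpha_1,\dots,\alpha_k$ is irrational, and let $m\in\N$. The family $\{S(\alpha_1),\dots,S(\alpha_k)\}$ is an irreducible $m$-EEC precisely when $k=2$ and \eqref{density} holds.
\end{thm}

The proof in \cite{H} starts by showing that a certain sum of fractional parts is eventually constant, and we keep this first step. Hegarty then chooses a basis for the rational span of $1$ and the $1/\alpha_j$, and uses equidistribution in several dimensions to obtain identities between unions of arithmetic progressions. These are solved by an induction on three parameters, after which a second equidistribution argument treats the basis elements one at a time.

Related questions have arisen elsewhere. Graham and O'Bryant \cite{GO2} showed that the sequence $\sum_j\lfloor N\theta_j\rfloor$ determines the $\theta_j$ modulo $1$ when $1,\theta_1,\dots,\theta_k$ are linearly independent over the rationals, a case which \eqref{density} excludes. Ginzburg and G\"urel \cite[Theorem 1.4 and Corollary 4.2]{GG} proved a divisibility theorem for the Conley--Zehnder indices of the iterates of a symplectic path, and deduced that these indices determine the elliptic eigenvalues of non-zero signature. Applied to a direct sum of rotations, this gives another route to Theorem \ref{main}, by way of the closed subgroup of a torus generated by the rotation numbers.

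Our argument never considers the joint distribution of the sequences. We compute a Fourier coefficient of each one separately, at a frequency chosen so that, up to a common factor, each coefficient is $1$, $-1$ or $0$. Their sum vanishes and one of them is $1$. Hence another is $-1$, and these two form a pair. The only results quoted are Parseval's identity and the equidistribution of the multiples of one irrational number.

The ingredients are classical. The mean values in Lemma \ref{mean} go back to Hecke's work \cite{He} on series whose coefficients are fractional parts. Looking at an extremal frequency is the idea of the Davenport--Mirsky--Newman--Rado proof that a partition of $\Z$ into finitely many, and at least two, arithmetic progressions repeats a modulus (see \cite{E}). Graham and O'Bryant \cite{GO1} applied finite Fourier transforms to covers by Beatty sequences with rational moduli. What we add is the choice of frequency in Proposition \ref{key}, and the observation that this choice alone proves the theorem.

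Section 2 contains the reduction to fractional parts, the proof of Theorem \ref{pair} and the mean value formula. Theorems \ref{main} and \ref{irred} are proved in Section 3. Section 4 comments on inhomogeneous sequences.

\section{Preliminaries and proof of Theorem \ref{pair}}

Given positive reals $\alpha_1,\dots,\alpha_k$, put
\begin{equation}\label{eps}
\theta_j:=\frac1{\alpha_j},\qquad f(x):=\lceil x\rceil-x,\qquad
\epsilon(N):=\sum_{j=1}^k f(N\theta_j).
\end{equation}
The multiplicity of $N\in\N$ in $S(\alpha_j)$ is the number of integers $n$ with $N\theta_j\le n<(N+1)\theta_j$, which is
\[
\lceil (N+1)\theta_j\rceil-\lceil N\theta_j\rceil
=\theta_j+f((N+1)\theta_j)-f(N\theta_j).
\]
If \eqref{density} holds, the total multiplicity of $N$ is therefore $m+\epsilon(N+1)-\epsilon(N)$. So, as in \cite[Section 2]{H}, under \eqref{density} we have
\begin{equation}\label{crit}
\text{the family is an $m$-EEC}\iff \epsilon\text{ is eventually constant.}
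\end{equation}

If $\theta,\theta'$ are irrational and $\theta+\theta'\in\Z$, then
\begin{equation}\label{cancel}
f(N\theta)+f(N\theta')=1\qquad(N\in\N),
\end{equation}
because the left side is an integer strictly between $0$ and $2$. Together with \eqref{crit}, this proves Theorem \ref{pair}.

For a sequence $a(N)$ and a real number $\lambda$, define
\[
M_\lambda[a(N)]:=\lim_{X\to\infty}\frac1X\sum_{N=1}^X a(N)e(-N\lambda)
\]
whenever the limit exists. Summing a geometric series gives
\begin{equation}\label{geom}
M_\lambda[e(N\mu)]=
\begin{cases}1&\text{if }\mu\equiv\lambda,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We shall also use Weyl's theorem \cite[Chapter 1]{KN}: if $\theta$ is irrational and $g$ is $1$-periodic and Riemann integrable on $[0,1]$, then $\frac1X\sum_{N=1}^X g(N\theta)\to\int_0^1 g$ as $X\to\infty$.

\begin{lem}\label{mean}
For irrational numbers $\theta$ and $\lambda$,
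\[
M_\lambda[f(N\theta)]=
\begin{cases}
\dfrac1{2\pi i h}&\text{if $\lambda\equiv h\theta$ with $h\in\Z$,}\\[2mm]
0&\text{if there is no such $h$.}
\end{cases}
\]
\end{lem}

\begin{proof}
By irrationality, $h$ is unique and non-zero if it exists. Call the right side $c$. Since $f$ is $1$-periodic and equals $1-x$ on $(0,1]$, the partial sums of its Fourier series are
\[
f_H(x)=\frac12+\sum_{0<|h|\le H}\frac{e(hx)}{2\pi i h}.
\]
For all large $H$ we have $M_\lambda[f_H(N\theta)]=c$, by \eqref{geom}. Weyl's theorem, applied to $g=|f-f_H|$, then gives
\[
\limsup_{X\to\infty}\left|\frac1X\sum_{N=1}^X f(N\theta)e(-N\lambda)-c\right|
\le\int_0^1|f-f_H|\le\left(\int_0^1|f-f_H|^2\right)^{1/2}.
\]
By Parseval's identity, the last expression tends to $0$ as $H\to\infty$.
\end{proof}

\section{Pairing the moduli: proofs of Theorems \ref{main} and \ref{irred}}

Both theorems follow from the next statement. We allow $\epsilon$ to be periodic in order to accommodate the rational moduli in Theorem \ref{irred}.

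\begin{prop}\label{key}
Let $\theta_1,\dots,\theta_k$ be irrational, and suppose that $\epsilon(N)=\sum_{j=1}^k f(N\theta_j)$ is eventually periodic. Then $\{1,\dots,k\}$ can be partitioned into pairs $\{j,j'\}$ with $\theta_j+\theta_{j'}\in\Z$.
\end{prop}

\begin{proof}
By \eqref{cancel}, deleting such a pair just subtracts $1$ from $\epsilon$. So, by induction on $k$, it is enough to find one pair whenever $k\ge1$.

Each $\theta_j$ generates an infinite cyclic subgroup $G_j$ of $\R/\Z$. Renumber so that $G_1$ is maximal under inclusion among $G_1,\dots,G_k$. If $\theta_1\equiv h\theta_j$ with $h\in\Z$, then $G_1\subseteq G_j$, so $G_1=G_j$. Thus $h\theta_j$ generates $G_j$, which forces $h=\pm1$. Lemma \ref{mean}, with $\lambda=\theta_1$, now gives
\begin{equation}\label{count}
2\pi i\,M_{\theta_1}[\epsilon(N)]
=\#\{j:\theta_j\equiv\theta_1\}-\#\{j:\theta_j\equiv-\theta_1\}.
\end{equation}
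Apart from finitely many terms, $\epsilon$ is periodic, and so is a finite linear combination of sequences $e(N\mu)$ with $\mu$ rational. By \eqref{geom}, the left side of \eqref{count} is therefore $0$. The first set on the right contains $j=1$, so the second set is non-empty. That is, $\theta_1+\theta_j\in\Z$ for some $j$, and $j\ne1$ because $\theta_1$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the family is an $m$-EEC, then $\epsilon$ is eventually constant by \eqref{crit}, and Proposition \ref{key} supplies the pairing. Conversely, given a pairing, \eqref{cancel} shows that $\epsilon(N)=k/2$ for all $N\in\N$, so the family is an $m$-EEC by \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
Suppose the family is an irreducible $m$-EEC. Then \eqref{density} holds and $\epsilon$ is eventually constant. The rational $\theta_j$ contribute a periodic sequence to $\epsilon$, so the contribution of the irrational ones is eventually periodic. By Proposition \ref{key}, two of the latter have a sum $m_1\in\N$, and by Theorem \ref{pair} their sequences form an $m_1$-EEC. If $k>2$, then $m_1<m$ by \eqref{density} and the other sequences form an $(m-m_1)$-EEC, contradicting irreducibility. Hence $k=2$.

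Conversely, if $k=2$ and \eqref{density} holds, then both moduli are irrational and Theorem \ref{pair} gives an $m$-EEC. It is irreducible, since neither $1/\alpha_1$ nor $1/\alpha_2$ is an integer.
\end{proof}

\begin{rem}
Uspensky's theorem, which is the base case of the induction in \cite{H}, has not been used, and can now be recovered. In any homogeneous $m$-EEC the irrational $\theta_j$ pair off, as we have just seen. The contribution of the rational $\theta_j$ to $\epsilon$ is then both periodic and eventually constant, hence constant. It vanishes when $N$ is a common denominator, so it vanishes at $N=1$. As $f\ge0$, every rational $\theta_j$ is an integer. For $m=1$, this leaves only the single sequence $S(1)$ or one pair with irrational moduli.
\end{rem}

\section{Open questions}

The second half of \cite{H} concerns the inhomogeneous sequences $\{\lfloor n\alpha_j+\beta_j\rfloor:n\in\N\}$ with irrational moduli. We have not reproved those results, but our argument indicates why pairing fails there. With $\gamma_j:=-\beta_j/\alpha_j$, the term $f(N\theta_j)$ in \eqref{eps} becomes $f(N\theta_j+\gamma_j)$, and the value $1/(2\pi ih)$ in Lemma \ref{mean} acquires a factor $e(h\gamma_j)$. For an $m$-EEC with $G_1$ maximal, the computation in \eqref{count} then yields
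\[
\sum_{j:\ \theta_j\equiv\theta_1}e(\gamma_j)
=\sum_{j:\ \theta_j\equiv-\theta_1}e(-\gamma_j).
\]
It still follows that $\theta_j\equiv\pm\theta_1$ for some $j\ne1$, but the terms need no longer cancel in pairs. For the irreducible $2$-EEC with six sequences in \cite[Example 4.8]{H}, the relation reads $1=e(-1/6)+e(-5/6)$. Hegarty asks in \cite[Section 6]{H} for a more informative structure theorem in the inhomogeneous case. We do not know whether relations of this kind lead to one.

\end{document}
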